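# Critical conductance of quantum dipoles in two dimensions at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipole excitations in two dimensions are expected to have a scale independent conductance. This was derived for large conductance, while the strong disorder end of the fixed line remained a conjecture. We establish that end for Lorentzian disorder, with and without time reversal symmetry. When a weak dipolar coupling is added to a localized system, the mean conductance stays bounded above and below as the size tends to infinity. To leading order in the Lévy parameter $A$, it equals $(2+\pi)A/4\pi$ per square in units of $e^2/h$. We also obtain the universal distribution of transmission eigenvalues. The proof is rigorous.

---

Disorder can stop the diffusion of a quantum particle [1]. In two dimensions, scaling theory predicts that arbitrarily weak disorder suffices for spinless particles with short range hopping [2]. Dipole excitations hop with an amplitude $\propto 1/r^2$, which adds a term $\propto A\ln L$ to the classical conductance of a sample of size $L$.

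Aleiner, Altshuler and Efetov [3] balanced this term against weak localization in a two-loop renormalization group (RG). At large conductance they found a stable fixed line in the orthogonal ensemble (GOE) and an unstable one in the unitary ensemble (GUE). At small conductance they conjectured, for both ensembles, a stable line ending at $A=0$. Here we prove that the conductance flows to a finite nonzero value in this regime, up to a relative error that vanishes with $A$, and we compute that value.

Each site of $\mathbb Z^2$ carries two orbitals, one for each polarization. At energy $E$,

$$
H=H_0-E+\lambda K+v,\qquad K_{\alpha\beta}(\mathbf r)=\frac{\delta_{\alpha\beta}r^2-2r_\alpha r_\beta}{2\pi r^4},\quad K(0)=0 .\tag{1}
$$

The orbital energies $v_x$ are independent Lorentzian variables of half-width $1$ [4]. The Hermitian operator $H_0$ is translation invariant and of finite range. At zero momentum it equals $E_0+h\sigma_y$, as square symmetry requires, and $h\ne0$ breaks time reversal. Put

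$$
G_0=(E_0+h\sigma_y-E-i)^{-1},\qquad \nu=\operatorname{Im}G_0,\qquad A=\lambda^2\det\nu .\tag{2}
$$

To leading order in $\lambda$, this is the parameter $A$ of Ref. [3]. We assume that the system without the dipolar term is localized at $E$:

$$
\sup_{\eta>0}\big\langle|(H-i\eta)^{-1}_{xy}|^{1/4}\big\rangle\le Ce^{-|x-y|/\xi}\qquad(\lambda=0).\tag{3}
$$

This holds at every energy when the disorder is strong, that is, when $H_0$ is small [5].

We use the Landauer conductance in a Corbino geometry. Two disjoint smooth closed curves divide a bounded smooth domain into an inner contact $\mathcal L$, a ring-shaped sample $\Omega$ and an outer contact $\mathcal R$. The figure is dilated by $L$ and filled with the lattice. Ideal leads are attached to the contacts, which amounts to setting $v_x=-i$ there. We denote a set and its projector by the same letter. With $G=H^{-1}$, the transmission matrix and the conductance in units of $e^2/h$ are

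$$
t=2\,\mathcal R G\mathcal L,\qquad g=\operatorname{tr}t^\dagger t .
$$

In the undilated figure define

$$
\gamma_L(\mathbf r)=\int_{\mathcal L}\frac{d^2r'}{|\mathbf r-\mathbf r'|^4},\qquad
\gamma_R(\mathbf r)=\int_{\mathcal R}\frac{d^2r'}{|\mathbf r-\mathbf r'|^4},\qquad
T_0=\frac{4\gamma_L\gamma_R}{(\gamma_L+\gamma_R)^2}.
$$

**Theorem.** *Assume (3). For every polynomial $\Phi$ with $\Phi(0)=0$,*

$$
\big\langle\operatorname{tr}\Phi(t^\dagger t)\big\rangle=\frac{2A}{\pi^2}\left[\Phi'(0)\int_{\mathcal L}\gamma_R\,d^2r+\int_\Omega d^2r\,\frac{\gamma_L+\gamma_R}{4\pi}\int_{-\infty}^\infty\!dy\;\Phi\Big(\frac{T_0}{1+y^2}\Big)+\varepsilon_{\lambda,L}\right],\tag{4}
$$

*where $\lim_{\lambda\to0}\limsup_{L\to\infty}|\varepsilon_{\lambda,L}|=0$. In the same order of limits, $g/A$ converges in probability to $(2/\pi^2)\int_{\mathcal L}\gamma_R$.*

The limit $L\to\infty$ is taken first, so Eq. (4) holds when $A\ln L\gg1$. Interference removes the classical logarithm entirely. The bare conductance, the length $\xi$ and the symmetry class do not appear in the leading term.

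For a thin ring of thickness $d$ and circumference $W\gg d$, we have $\gamma_L=\pi/4x^2$ and $\gamma_R=\pi/4(d-x)^2$. The substitution $2x/d=1+\tan\vartheta$, with $|\vartheta|<\pi/4$, gives

$$
T_0=\cos^22\vartheta,\qquad \frac{\gamma_L\gamma_R}{\gamma_L+\gamma_R}\,dx=\frac{\pi}{4d}\,d\vartheta .
$$

Equation (4) then yields the conductance and the density of transmission eigenvalues at $0<T<1$:

$$
\langle g\rangle=\frac{(2+\pi)A}{4\pi}\,\frac Wd,\qquad
\mathcal P(T)=\frac{A}{2\pi^2}\,\frac Wd\,\frac{\mathbf K(\sqrt{1-T})}{T^{3/2}} .\tag{5}
$$

Here $\mathbf K(k)$ is the complete elliptic integral of modulus $k$. The Fano factor is

$$
\frac{\langle\operatorname{tr}[t^\dagger t-(t^\dagger t)^2]\rangle}{\langle g\rangle}=\frac{8+3\pi}{8+4\pi}\simeq0.847 .\tag{6}
$$

In the units $e^2/\hbar$ of Ref. [3], the fixed line starts as $g_c=(2+\pi)A/8\pi^2$. This exceeds the extrapolation $A/4\pi^2$ of the two-loop GOE result by the factor $1+\pi/2$.

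The two terms of Eq. (4) have a simple meaning. The first is direct hopping between the contacts. The second comes from rare samples, of probability $\propto A$, in which an eigenstate lies within its radiative width of $E$. Such a state may be built from resonances on many scales. The contacts see only its total dipole moment, and the mean square of that moment is fixed by a sum rule.

We now place this result among earlier ones. Levitov [6] treated strong disorder by an RG for resonant pairs. Reference [3] objected that this omits repeated short hops, and stated that the conductance should be proportional to $\lambda^2$. Our proof includes all such hops, confirms this power and gives the coefficient. Deng, Khaymovich and Burin [7] studied oriented dipoles by numerics and by an RG valid at large conductance. The recent localization theorem of Jiang and Shi [8] requires hopping that decays faster than the dipolar one.

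The Breit–Wigner integral in (4) is familiar from tunneling through exponentially localized impurities [9]. What needs proof here is that it survives in a critical system. Our tools come from Lloyd's formula [4], whose martingale form is discussed by Sabot [10], from Hilbert–Schmidt weak-$L^1$ bounds [11], and from finite volume criteria for localization [12].

*Averaging over the disorder.* We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $\langle f;\mathcal E\rangle=\langle f1_{\mathcal E}\rangle$. Call an orbital *absorbing* if $v_x=-i$. We allow any configuration in which each orbital is absorbing or random. If $\mathcal C$ is the absorbing set, then

$$
\operatorname{Im}G=G\mathcal CG^\dagger=G^\dagger\mathcal CG .
$$

Hence $S=1+2i\,\mathcal CG\mathcal C$ is unitary and $\|\mathcal CG\mathcal C\|\le1$.

Choose a set $I$ of random orbitals and freeze the others. Let $G_I$ be the Green function with $I$ made absorbing. The resolvent identity reads

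$$
G=G_I+G_I\Theta G_I,\qquad \Theta=2i\zeta(1-u\zeta)^{-1},\qquad u=1+2i\,IG_II,\qquad \zeta_x=\frac{v_x+i}{v_x-i}.\tag{7}
$$

The matrix $u$ is a contraction, and the $\zeta_x$ are uniform on the unit circle. The average of a bounded holomorphic function of $\zeta$ is therefore its value at $\zeta=0$. The average of a positive power of its norm is at least the value at $\zeta=0$.

For matrices $X,Y$ independent of $\zeta$,

$$
\operatorname{Prob}(\|X\Theta Y\|_2>s)\le \frac{C\|X\|_2\|Y\|_2}{s},\qquad \big\langle\|\mathcal CG_I\Theta Y\|_2^2\big\rangle\le\|Y\|_2^2 .\tag{8}
$$

For the first bound, rotate all $\zeta_x$ by a common phase $\varphi$. By polarization, a matrix element of $(1-e^{i\varphi}u\zeta)^{-1}$ is a combination of four analytic functions $f$ with $\operatorname{Re}f\ge0$ in the disc. Kolmogorov's theorem bounds the measure of $\{|f|>s\}$ on the circle by $C|f(0)|/s$. This proves the bound for vectors. For matrices, sandwich between independent Gaussian vectors, which recovers a fixed fraction of $\|\cdot\|_2$ with fixed probability.

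For the second bound, unitarity dominates the squared norm by $\operatorname{tr}Y^\dagger\operatorname{Re}[(1+u\zeta)(1-u\zeta)^{-1}]Y$. This function is positive and harmonic, and it equals $\|Y\|_2^2$ at $\zeta=0$.

If $X^\dagger$ and $Y$ are supported in $I\cup\mathcal C$, Eq. (7) and the harmonicity of $\operatorname{Im}G\ge0$ give

$$
\operatorname{Prob}(\|XGY\|_2>s)\le \frac{C\|X\|_2\|Y\|_2}{s},\qquad \big\langle\min(1,\|XGY\|_2^2)\big\rangle\le C\|X\|_2\|Y\|_2,\tag{9}
$$

$$
\big\langle\|\mathcal CGY\|_2^2\big\rangle\le\operatorname{tr}Y^\dagger(\operatorname{Im}G_I)Y\le\|Y\|_2^2 .\tag{10}
$$

All these bounds also hold with the factors in the opposite order. They have two consequences.

First, let $G'$ correspond to $H+V$, with $V$ Hermitian and deterministic. Diagonalizing $V$ in $G-G'=GVG'$ and using (10), we get

$$
\big\langle\|\mathcal C(G-G')\mathcal C\|_1\big\rangle\le\|V\|_1 .\tag{11}
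$$

Second, unitarity gives $g=\operatorname{tr}(1-S_{\mathcal{RR}}S_{\mathcal{RR}}^\dagger)$, which is concave in the holomorphic matrix $S_{\mathcal{RR}}$. The average of $g$ over a layer is thus at most the conductance with that layer added to $\mathcal L$. The same holds for $\mathcal R$. So, for a smaller sample $\Omega'\subset\Omega$ with conductance $g'$,

$$
\langle g\rangle_{\Omega\setminus\Omega'}\le g' .\tag{12}
$$

*Localization with a truncated kernel.* Let $K_\ell(\mathbf r)=K(\mathbf r)\chi(\mathbf r/\ell)$, where $\chi$ is smooth and radial, equals $1$ near the origin and vanishes for $r\ge1$. On the lattice $K_1=0$. The continuum Fourier transform of $K$ is bounded. By Poisson summation, the symbol of $K-K_\ell$ is then at most $C_N(1+\ell|q|)^{-N}$ for every $N$. Therefore $\|K_\ell\|\le C$. On a square of side $10r$ we also have

$$
\|K_{\ell'}-K_\ell\|_1\le C(r/\ell)^2,\qquad \ell'\ge\ell .\tag{13}
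$$

Replace $K$ by $K_\ell$, and let $r$ be at least the range of $H$. A *ring* of scale $r$ is a translate of $\{2r<|x|_\infty\le4r\}$. Its *collars* are the adjacent layers of width $r$.

Cut the ring and its collars out of the lattice and make the collars absorbing. Let $\tau$ be the sum of the trace norms of the two blocks of $G$ connecting the collars. Define $\theta(r,\ell)$ as the supremum of $\langle\tau^{1/4}\rangle$ over positions of the ring. Absorbing orbitals within the ring can only lower this average.

A *probe* $P$ is either a matrix, with $|P|=\|P\|_2$, or a projector on absorbing orbitals, with $|P|=1$. Suppose that $P$ and $P'$ are separated by $n$ concentric rings, which are disjoint together with their collars. We claim that

$$
\big\langle\|P^\dagger GP'\|_1^{1/4}\big\rangle\le C(|P||P'|)^{1/4}\,\theta_1\cdots\theta_n\qquad(n=1,2),\tag{14}
$$

and that, if both probes are projectors and $n=4$,

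$$
\big\langle\|P^\dagger GP'\|_1\big\rangle\le C\,\theta_1\theta_2\theta_3\theta_4 .\tag{15}
$$

To prove this, freeze the rings. Let $\mathcal G$ be the compression of $G$ to their complement, and let $I$ be the random orbitals there. Obtain $\mathcal G_{\rm cut}$ by making $I$ absorbing and cutting out each ring with its collars. Then

$$
\mathcal G^{-1}=\mathcal G_{\rm cut}^{-1}+V,\qquad V=V_1+(v+i)I,
$$

where $V_1$ is the removed hopping and $\|V_1\|\le C$.

Let $d_j$ be the commutator with the projector on the interior of ring $j$. We have $d_jV=0$, $\|d_j\mathcal G_{\rm cut}\|_1=\tau_j$ and $d_2d_1\mathcal G_{\rm cut}=0$. With $\mathcal A=1-\mathcal GV$ and $\mathcal A'=1-V\mathcal G$, it follows that

$$
d_j\mathcal G=\mathcal A\,(d_j\mathcal G_{\rm cut})\,\mathcal A',\qquad
d_2d_1\mathcal G=-\mathcal A\big[(d_2\mathcal G_{\rm cut})\,\mathcal A'V\,(d_1\mathcal G_{\rm cut})+(1\leftrightarrow2)\big]\mathcal A' .\tag{16}
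$$

Between the probes, the left sides equal $\pm P^\dagger GP'$. By (7),

$$
\begin{aligned}
\mathcal A&=(1+\mathcal G_I\Theta)(1-\mathcal G_IV_1),\qquad \mathcal A'=(1-V_1\mathcal G_I)(1+\Theta\mathcal G_I),\\
\mathcal A'V&=V_1-V_1\mathcal G_IV_1-(1-V_1\mathcal G_I)\Theta(1-\mathcal G_IV_1),
\end{aligned}
$$

with $\|\mathcal G_I\|\le1$.

Split each $d_j\mathcal G_{\rm cut}$ into two factors of Hilbert–Schmidt norm $\tau_j^{1/2}$. Each term of (16) becomes a product of at most three matrices. By (8), the Hilbert–Schmidt norm of each has a bounded moment of order $3/4$, in units of the norms of its two ends. Hölder's inequality and the independence of the $\tau_j$ give (14).

For projectors and a single commutator, the two factors have bounded second moments. The conditional mean of the trace norm is then at most $C\min_j\tau_j\le C\prod_j\tau_j^{1/4}$, which gives (15).

The first identity in (16), applied with $V=V_1$, can be inverted with bounded factors. Thus $\tau$ is at most a constant times the corresponding trace norms for the uncut ring in an absorbing medium.

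Cover the interior of a large ring by a bounded number of squares of side $2r$, and apply (14) to each. This gives $\theta(5r,\ell)\le C\theta(r,\ell)$, and then

$$
\theta(25r,\ell)\le C\,\theta(r,\ell)\,\theta(5r,\ell)\le C\,\theta(r,\ell)^2 .\tag{17}
$$

Raising the cutoff from $r$ to $25r$ costs only $C\lambda^{1/4}$, by (11) and (13). We obtain the RG inequality

$$
\theta(25r,25r)\le C\,\theta(r,r)^2+C\lambda^{1/4}.\tag{18}
$$

At $\lambda=0$, assumption (3) implies $\theta\to0$ as $r\to\infty$. Indeed, making the exterior of the ring absorbing lowers the moments in (3), and a trace norm is at most the sum of the moduli of the entries.

Choose $r_0$ large and then $\lambda$ small. By (11) and (13), $\theta(r,r)$ is small for $r_0\le r\le25r_0$. Iterating (18) gives $\limsup_{\ell\to\infty}\theta(\ell,\ell)\le C\lambda^{1/4}$. Iterating (17) then gives

$$
\theta(25^j\ell,\ell)\le\lambda^{100},\qquad j\ge9,\tag{19}
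$$

for all small $\lambda$ and all sufficiently large $\ell$.

*Reduction to single resonances.* We introduce small numbers $\epsilon,\delta,\rho$. Limits are taken in the order $L\to\infty$, $\lambda\to0$, $\epsilon\to0$, $\delta\to0$, $\rho\to0$. The symbol $o(\cdot)$ refers to the first two. Constants $C'$ may depend on $\epsilon,\delta,\rho$, while constants $C$ do not.

Divide the system into square cells $a$ of side $b=\epsilon L$. Let $G^<$ be the Green function with kernel $K_{cb}$, where $c=25^{-14}$.

The remaining hopping $U=\lambda(K-K_{cb})$ is $\lambda L^{-2}$ times a smooth function of $(\mathbf r-\mathbf r')/L$. A Fourier series on a larger box gives $U=\lambda\sum_nc_n|e_n\rangle\langle e_n|$. The $e_n$ are plane waves of amplitude $1/L$, and the $2\times2$ matrices $c_n$ decay faster than any power of $n$, independently of $L$.

Let $B_a$ have as columns the restrictions of $(\|c_n\|^{1/2}+\delta_{n0})e_n$ to cell $a$, in both polarizations, and put $B=(B_a)_a$. Then

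$$
U=BJB^\dagger,\qquad \|B\|_2\le C',\qquad \|J\|\le C'\lambda .
$$

Consider two probes at distance at least $b$, one of them in $\mathcal L\cup\Omega$. Cover that one by small squares and surround each by rings satisfying (19). Equations (14) and (15) give, in any configuration,

$$
\big\langle\|P^\dagger G^<P'\|_1^{1/4}\big\rangle\le C'\lambda^{100}(|P||P'|)^{1/4},\qquad \big\langle\|\mathcal RG^<\mathcal L\|_1\big\rangle\le C'\lambda^{100}.\tag{20}
$$

For $P=B_a$, $\mathcal L$ or $\mathcal R$, let $G^P$ be $G^<$ with the set $I$ of random orbitals farther than $b$ from $P$ made absorbing. By (7),

$$
P^\dagger(G^<-G^P)B=(P^\dagger G^PI)\,\Theta\,(IG^PB).
$$

By (20), (8) and (10), this matrix is *negligible*, meaning that its norm $\|\cdot\|_2$ is below $\lambda^{10}$ outside an event of probability $\lambda^{10}$. The same holds in the opposite order.

Let $\mathcal L^+$ and $\mathcal R^+$ be the unions of the cells within distance $b$ of the contacts. Up to negligible terms, $\mathcal RG^<B$ and $B^\dagger G^<\mathcal L$ are equal to

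$$
X=\mathcal RG^{\mathcal R}\mathcal R^+B,\qquad Y=B^\dagger\mathcal L^+G^{\mathcal L}\mathcal L .
$$

These depend only on the layers of width $b$ next to the respective contacts. They are independent, and their mean squares are at most $C'$.

Events of probability at most $C'\lambda^{9/4}$ contribute $o(\lambda^2)$ to $\langle g\rangle$. To see this, split $U$ into a part of rank $C'\lambda^{-1/8}$ and a part of trace norm at most $\lambda^{10}$. Since $\|t\|\le1$, Eqs. (11) and (20) show that $g\le C'\lambda^{-1/8}+g_*$, with $\langle g_*\rangle\le C'\lambda^{10}$.

We therefore discard the exceptional events above. We also discard the event that $B^\dagger GB$, $B^\dagger G\mathcal C$ or $\mathcal CGB$ exceeds $\lambda^{-3}$ in norm. From now on negligible terms are omitted.

Call a cell *resonant* if

$$
\|B_a^\dagger G^{B_a}B\|_2+\|B^\dagger G^{B_a}B_a\|_2>\lambda^{-3/4}.
$$

This event depends only on the disorder within distance $b$ of the cell. By (9), its probability is at most $C'\lambda^{3/4}$. A *bulk* cell is one farther than $10b$ from both contacts. Let $\mathcal Q$ be the event that all resonant cells are bulk cells. We first compute (4) on $\mathcal Q$.

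Put $M=B^\dagger G^<B$ and $p=B^\dagger G\mathcal L$. The resolvent identity gives

$$
t=-2XJp,\qquad p=Y-MJp .
$$

Let $\Pi$ project on the columns of $B$ belonging to a fixed set of bulk cells. If no other cell is resonant, then $\|(1-\Pi)M\|\le C'\lambda^{-3/4}$. Consequently,

$$
\|t+2XJ(Y+\Pi p)\|_2\le C'\lambda^{5/4}\|X\|_2\big(\|Y\|_2+\|\Pi p\|_2\big).\tag{21}
$$

Averaging first over the bulk with (10), we find that the right side has mean square at most $C'\lambda^{5/2}$.

Let $\mathcal E$ be an event of probability $o(1)$, determined by the disorder in a union $Z$ of cells farther than $5b$ from the contacts. Suppose also that $Z$ is at distance at least $d_0L$ from one of the contacts, where $d_0>0$ depends only on the geometry. Then

$$
\langle g;\mathcal Q\cap\mathcal E\rangle\le C\lambda^2|Z|+o(\lambda^2),\tag{22}
$$

where $|Z|$ is the area in units of $L^2$.

By symmetry we may take the distant contact to be $\mathcal R$. Use (21) with all bulk cells in $\Pi$. The term $XJY$ contributes at most $C'\lambda^2\operatorname{Prob}(\mathcal E)$. So does each bulk cell outside $Z$, after averaging over that cell with (10). For the cells in $Z$, two applications of (10) give the bound $\|\mathcal R^+UZ\|_2^2\le C\lambda^2|Z|$. This proves (22).

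The same reasoning disposes of two resonant cells more than $5b$ apart. For any cell being averaged, at least one of the two resonances is independent of it. Such events therefore contribute at most $C'\lambda^{11/4}+o(\lambda^2)$. There remain configurations with no resonant cell, and configurations with one cluster of diameter $O(b)$.

We also need the response of a contact. If $f$ is a smooth function of $\mathbf r/L$, then

$$
\big\langle\|\mathcal RG^{\mathcal R}\mathcal R^+f-\mathcal RG_0f\|^2\big\rangle\le\big(C\epsilon+o(1)\big)L^2\sup|f|^2 .\tag{23}
$$

The part of $f$ in $\mathcal R^+\setminus\mathcal R$ is bounded by (10).

Now let $f$ be restricted to $\mathcal R$. The fully absorbing Green function differs by $O(\lambda)$ from its value at $\lambda=0$. The latter acts on $f$ as $G_0$, up to a relative error that vanishes as $L\to\infty$. Hence $\mathcal RG^{\mathcal R}f$ has mean $G_0f$ up to a relative error $o(1)$. By (10), its mean square is at most $(1+o(1))\|G_0f\|^2$. Its variance is thus $o(\|f\|^2)$, which proves (23). The same bound holds for $\mathcal L$ and for the adjoints.

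If no cell is resonant, which happens with probability $1-o(1)$, Eq. (21) gives $t\simeq-2XJY$. Expand $K$ on $\mathcal R^+\times\mathcal L^+$ in products of plane waves, with rapidly decaying coefficients independent of $\epsilon$. By (23) and independence,

$$
t\simeq-2\lambda\,\mathcal RG_0KG_0\mathcal L ,
$$

with mean square error $(C\epsilon+o(1))\lambda^2$.

The matrix $2\pi r^2K$ is a reflection and anticommutes with $\sigma_y$. Therefore

$$
K\nu K=\frac{(\det\nu)\,\nu^{-1}}{4\pi^2r^4}.\tag{24}
$$

Mean square approximations suffice for our purpose, because any two contractions satisfy

$$
|\operatorname{tr}\Phi(t^\dagger t)-\operatorname{tr}\Phi(t'^\dagger t')|\le C\|t-t'\|_2(\|t\|_2+\|t'\|_2).
$$

Equation (24) now gives the first term of (4), and the statement about convergence in probability.

*The law of one resonance.* Divide the sample into squares $Q$ of side $\delta L$, each a union of cells. Consider a square at distance at least $\rho L$ from the contacts, with center $\mathbf r_Q$. Let $Q^+$ consist of the cells within distance $2b$ of $Q$, and let $\Pi$ project on their columns. We call a quantity *small* if its ratio to $\lambda^2\delta^2$ vanishes in our order of limits, uniformly in $Q$.

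Let $\mathcal F$ be the event that no cell outside $Q^+$ is resonant. It is independent of the disorder in $Q$ and has probability $1-o(1)$. Let $\mathcal F_Q\subset\mathcal F$ be the event that, in addition, some cell of $Q^+$ is resonant.

Let $e$ be the isometry from $\mathbb C^2$ onto constant functions on $Q$. The fields radiated by a dipole at $\mathbf r_Q$ are

$$
w=\lambda\delta L\,\mathcal CG_0K(\cdot-\mathbf r_Q),\qquad \tilde w=\lambda\delta L\,\mathcal CG_0^\dagger K(\cdot-\mathbf r_Q).
$$

By (24), $w=\iota\,\Gamma^{1/2}$ and $\tilde w=\tilde\iota\,\Gamma^{1/2}$, where $\iota,\tilde\iota$ are isometries and

$$
\Gamma=\frac{A\delta^2(\gamma_L+\gamma_R)}{4\pi^2}\,\nu^{-1},\qquad
\iota^\dagger\mathcal L\iota=\tilde\iota^\dagger\mathcal L\tilde\iota=\frac{\gamma_L}{\gamma_L+\gamma_R}.\tag{25}
$$

At finite $L$, the $\gamma$'s here are Riemann sums at $\mathbf r_Q$. The second identity says that the branching ratio does not depend on the polarization.

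By (23) and the smoothness of $K$,

$$
\mathcal CG^<UQ^+=we^\dagger+\varrho,\qquad Q^+UG^<\mathcal C=e\tilde w^\dagger+\tilde\varrho .\tag{26}
$$

The remainders depend only on the contact layers. Their mean squares are at most $C_\rho\lambda^2(\delta^4+\epsilon\delta)+o(\lambda^2)$, with $C_\rho$ depending only on $\rho$, and so they are small.

Define

$$
q=\Gamma^{1/2}e^\dagger G\mathcal C,\qquad z=\Gamma^{1/2}e^\dagger Ge\,\Gamma^{1/2},
$$

so that $qq^\dagger=\operatorname{Im}z$.

Insert (26) into (21). The direct term does not matter on $\mathcal F_Q$, since a resonance in $Q^+$ has probability $o(1)$ and is independent of $X$ and $Y$. The term containing $\varrho$ is bounded by (10). Hence

$$
\big\langle\|t+2\,\mathcal R\,\iota\,q\,\mathcal L\|_2^2;\mathcal F_Q\big\rangle\ \text{ is small}.\tag{27}
$$

Next, we show that

$$
\big\langle\min(1,\|q+z\tilde\iota^\dagger\|_2^2);\mathcal F\big\rangle\ \text{ is small}.\tag{28}
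$$

Use $G=G^<-GUG^<$. The term $e^\dagger G^<\mathcal C$ is negligible. In the other term insert $1=Q^++(1-Q^+)$ before $U$. By (26), the first part gives $-z\tilde\iota^\dagger-\Gamma^{1/2}e^\dagger G\tilde\varrho$, and (9) shows that the last term makes a small contribution.

For the second part, set $N=B^\dagger GB$, so that $N=(1-NJ)M$. On $\mathcal F$ this implies

$$
\|\Pi N(1-\Pi)\|\le C'\big(\lambda^{-3/4}+\lambda^{1/4}\|\Pi N\Pi\|\big).
$$

The columns of $e$ are combinations of those of $B\Pi$. The second part is therefore at most

$$
C'\lambda^2\,\|B^\dagger G^<\mathcal C\|_2\,\big(\lambda^{-3/4}+\lambda^{1/4}\|\Pi N\Pi\|\big).
$$

Replace $B^\dagger G^<\mathcal C$ by its version depending only on the contact layers, and apply (9) in $Q^+$. The contribution to (28) is $O(\lambda^{5/2}+\lambda^{9/4})$, which proves (28).

Equation (28) is an approximate optical theorem. Put $\Delta=\|\operatorname{Im}z-zz^\dagger\|$ and $s=\|q+z\tilde\iota^\dagger\|_2$. If $s\le1$, then $qq^\dagger=\operatorname{Im}z$ forces $\|z\|\le3$, and $\Delta\le s(2\|z\|+s)$. Also $\langle\min(1,\|z\|^2)\rangle\le C\operatorname{tr}\Gamma$ by (9). By the Cauchy–Schwarz inequality, $\langle\min(1,\Delta);\mathcal F\rangle$ is small.

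On $\mathcal F\cap\{\Delta\le1/10\}$, let $1+2iz'$ be the unitary part of $1+2iz$. Then $\|z-z'\|\le C\Delta$. Elsewhere set $z'=0$. The matrix $z'$ is normal, with eigenvalues $1/(y_j-i)$, where $y_j\in\mathbb R\cup\{\infty\}$.

The intensity $n(dy)$ of the $y_j$ follows from analyticity. For $\operatorname{Im}\omega>0$, the function $f_\omega(z)=z(1-\omega z)^{-1}$ is bounded and Lipschitz on matrices with $\operatorname{Im}z\ge0$. Its average is its value in the fully absorbing system:

$$
\langle\operatorname{Im}\operatorname{tr}f_\omega(z)\rangle=(1+o(1))\operatorname{tr}\Gamma\nu .
$$

Averaging over $Q$ alone shows that the complement of $\mathcal F$ contributes $o(\lambda^2)$. Replacing $z$ by $z'$ causes a small error. Thus, in the limit,

$$
\frac1{\operatorname{tr}\Gamma\nu}\int n(dy)\,\operatorname{Im}\frac1{y-i-\omega}\longrightarrow1\qquad\text{for every }\operatorname{Im}\omega>0 .\tag{29}
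$$

The measures $n(dy)/[(1+y^2)\operatorname{tr}\Gamma\nu]$ are therefore bounded on $\mathbb R\cup\{\infty\}$. A positive harmonic function determines its boundary measure, including any atom at infinity. Hence their only limit point is $dy/[\pi(1+y^2)]$.

Put $t'=2\,\mathcal R\,\iota\,z'\,\tilde\iota^\dagger\mathcal L$. By (25), its transmission eigenvalues are $T_0/(1+y_j^2)$.

Equations (27) and (28) show that $\langle\|t-t'\|_2^2;\mathcal F_Q\rangle$ is small. The truncation in (28) is harmless, because $t$ and $t'$ are contractions and both approximants have rank at most two. On $\mathcal F\setminus\mathcal F_Q$ no cell is resonant, so $\|z\|\le C'\lambda^{5/4}$ and the contribution of $\|t'\|_2^2$ is small as well. Up to a small error, we obtain

$$
\big\langle\operatorname{tr}\Phi(t^\dagger t);\mathcal F_Q\big\rangle=\frac{A\delta^2(\gamma_L+\gamma_R)}{2\pi^2}\int\frac{dy}\pi\,\Phi\Big(\frac{T_0}{1+y^2}\Big).\tag{30}
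$$

Now sum over $Q$. A single cluster is missed, or counted more than once, only if it lies within $O(b)$ of a side of a square or within $(\rho+2\delta)L$ of a contact. We have $|\operatorname{tr}\Phi(t^\dagger t)|\le Cg$. By (22), applied to each half of the sample, these cases contribute at most

$$
C\lambda^2(\epsilon/\delta+\rho+\delta)+o(\lambda^2).
$$

The sum of (30) is a Riemann sum for the second term of (4), whose integrand is bounded by $C\min(\gamma_L,\gamma_R)$. This proves (4) restricted to $\mathcal Q$.

*Resonances at the contacts.* It remains to show that the complement of $\mathcal Q$ does not contribute. Define $\Omega_1\subset\Omega_2\subset\Omega_3=\Omega$ by advancing both contacts into the sample by $60b$, $30b$ and $0$. Let $g_j$ and $\mathcal Q_j$ refer to $\Omega_j$.

The events $\mathcal Q_j$ depend on disjoint layers. All three fail with probability at most $C'\lambda^{9/4}$, which we may discard. Let $\sigma$ be the first $j$ for which $\mathcal Q_j$ occurs. The event $\sigma=j$ is determined within $\Omega_j$, so (12) gives

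$$
\langle g\rangle\le\langle g_1;\mathcal Q_1\rangle+\sum_{j=2,3}\langle g_j;\mathcal Q_j\setminus\mathcal Q_1\rangle+o(\lambda^2).\tag{31}
$$

Failure of $\mathcal Q_1$ is a union of two events of probability $o(1)$. Each is determined by a layer of area $O(\epsilon)$ in the bulk of $\Omega_2$ and $\Omega_3$. By (22), the sum in (31) is at most $C\epsilon\lambda^2+o(\lambda^2)$.

The geometries $\Omega_1$ and $\Omega$ differ by $O(\epsilon)$, and the estimates above hold uniformly for both. Hence $\langle g_1;\mathcal Q_1\rangle/A$ and $\langle g;\mathcal Q\rangle/A$ have the same limit. Equation (31) then forces $\langle g;\mathcal Q^c\rangle/A\to0$. Since $|\operatorname{tr}\Phi(t^\dagger t)|\le Cg$, the theorem follows. ∎

*In conclusion,* a weak dipolar coupling turns every localized system satisfying (3) into a critical conductor, in both the orthogonal and the unitary ensemble. Its conductance, transmission eigenvalue density and shot noise are universal to leading order in $A$, and are given by Eqs. (4)–(6).

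The proof uses the Lorentzian form of the disorder. It confines the conductance at large $L$ to an interval of relative width $o(1)$ as $A\to0$, but does not show that it converges at fixed $A$. The large conductance part of the phase diagram, including the Lévy flight phase, still rests on the perturbative RG of Refs. [3, 7].
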